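\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of blow-up for space-time fractional reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asogwa, Foondun, Mijena and Nane proved that, for $0<\eta\leq\alpha/(\beta d)$, every non-trivial non-negative integral solution of
$$\partial^\beta_tV=-(-\Delta)^{\alpha/2}V+I^{1-\beta}_t[V^{1+\eta}]$$
on $\R^d$ is infinite everywhere after a finite time. We prove this by integrating the equation over a cube and applying Jensen's inequality. The proof uses only the positivity, symmetry and scaling of the heat kernel. It has no iteration and no separate critical case. The same argument gives blow-up for $\eta\leq 1/\beta-1$, and an explicit supersolution gives global solutions for all remaining $\eta$. The critical parameter is therefore $\max\{\alpha/(\beta d),\,1/\beta-1\}$, which corrects the value stated by those authors when $d(1-\beta)>\alpha$.
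\end{abstract}

\section{Introduction and main results}

Fujita \cite{Fujita} discovered that the equation
\begin{equation*}
\partial_tu=\Delta u+u^{1+\eta},\qquad t>0,\ x\in\R^d,
\end{equation*}
has positive global solutions if $\eta>2/d$ and has none if $0<\eta<2/d$. The value $\eta=2/d$ was later placed on the blow-up side \cite{Haya,KST}, and Sugitani \cite{Sugitani} extended the blow-up result to the fractional Laplacian.

Asogwa, Foondun, Mijena and Nane \cite{AFMN} took up the same question for
\begin{equation}\label{pde}
\partial^\beta_tV=-(-\Delta)^{\alpha/2}V+I^{1-\beta}_t[V^{1+\eta}],\qquad V(0,\cdot)=V_0.
\end{equation}
Here $\alpha\in(0,2)$, $\beta\in(0,1)$, $\partial_t^\beta$ is the Caputo derivative and $I_t^{1-\beta}$ is the Riemann--Liouville integral. As in their paper, \eqref{pde} stands for the integral equation
\begin{equation}\label{mild}
V(t,x)=\int_{\R^d}G(t,x-y)V_0(y)\,\d y+\int_0^t\!\int_{\R^d}G(t-s,x-y)V(s,y)^{1+\eta}\,\d y\,\d s,
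\end{equation}
where $G$ is the heat kernel of the linear problem, given by \eqref{G} below. By a \emph{solution} we mean a measurable function $V:(0,\infty)\times\R^d\to[0,\infty]$ satisfying \eqref{mild} at every point. The initial function $V_0$ is measurable and non-negative, and $V_0\not\equiv0$ means that it is positive on a set of positive measure.

This note does two things.
\begin{itemize}
\item It gives a short proof of the main theorem of \cite{AFMN}, the blow-up theorem. The whole proof consists of Lemma \ref{cube} and Section \ref{proof1}.
\item It determines exactly when that theorem is sharp, and finds the critical parameter in the other cases.
\end{itemize}
The following is Theorem 1.1 of \cite{AFMN}. (We use the numbering of the arXiv version.)

\begin{theorem}\label{main}
Let $0<\eta\leq\alpha/(\beta d)$ and $V_0\not\equiv0$. Then there is a $t_0>0$ such that every solution of \eqref{mild} satisfies $V(t,x)=\infty$ for all $t>t_0$ and all $x\in\R^d$.
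\end{theorem}

The usual short proofs for $\beta=1$ depend on the semigroup property, which $G$ lacks. This applies to Sugitani's proof and to Weissler's \cite{Weissler}; see \cite{LS} and \cite{MP} for recent work along these lines. The proof in \cite{AFMN} starts instead from the pointwise lower bound on $G$ in \cite{FN}, and derives a delayed integral inequality for the infimum of $V(t,\cdot)$ over the ball $B(0,t^{\beta/\alpha})$. This inequality is analysed separately in the subcritical and critical cases to show that $V$ grows. The equation is then restarted at a large time, and a second integral inequality turns growth into blow-up. For the related equation without $I_t^{1-\beta}$, the recent papers \cite{CQW,FM} obtain blow-up by a nonlinear iteration.

We need none of these steps. We keep the length scale $t^{\beta/\alpha}$ of \cite{AFMN}, but follow the mass of $V$ in a cube of that size. By symmetry and scaling, a fixed fraction of any mass created in this cube before time $t$ is found there at time $t$. This leads directly to the inequality $H'\geq cH^{1+\eta}/t$ for the mass created so far.

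Averaging the solution and applying Jensen's inequality is the method of Kaplan \cite{Kaplan}. The closest earlier argument that we know is that of Sugitani \cite{Sugitani}, who averages against the spreading stable density $p(t,\cdot)$ and also arrives at one differential inequality covering the critical case. He uses the identity $p(t,\cdot)*p(t-s,\cdot)=p(2t-s,\cdot)$. Our observation is that, when the weight is the indicator of a cube, an inclusion of sets does the work of that identity. The mass in a fixed ball was used for large data by Alfaro \cite[Section 5.2]{Alfaro}, and differential inequalities for a space-time integral of the source appear in the test function method of Ikeda and Sobajima \cite{IS}.

If the cube is kept fixed, the same proof gives a second range of blow-up.

\begin{theorem}\label{second}
The conclusion of Theorem \ref{main} also holds when $0<\eta\leq1/\beta-1$ and $V_0\not\equiv0$.
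\end{theorem}

The two ranges together are optimal.

\begin{theorem}\label{global}
Let $\eta>\max\{\alpha/(\beta d),\,1/\beta-1\}$. Then there are $\delta,\theta,C>0$ such that, whenever $0\leq V_0(x)\leq\delta(1+|x|)^{-d}$ on $\R^d$, equation \eqref{mild} has a solution with $V(t,x)\leq C(1+t)^{-\theta}$ for all $t>0$ and $x\in\R^d$.
\end{theorem}

Theorem 1.2 of \cite{AFMN} asserts that non-trivial global solutions exist for every $\eta>\alpha/(\beta d)$. When $d(1-\beta)\leq\alpha$, this is contained in Theorem \ref{global}. When $d(1-\beta)>\alpha$, Theorem \ref{second} shows that it fails for $\alpha/(\beta d)<\eta\leq1/\beta-1$; an example is $d=3$, $\alpha=1$, $\beta=1/2$, $\eta=3/4$. The missing restriction is implicit in \cite[Corollary 4.2]{AFMN}, whose conditions $p>d\eta/\alpha$ and $1/\eta-\beta d/(\alpha p)<\beta$ on the Lebesgue exponent force $\eta>1/\beta-1$.

The number $1/\beta-1$ already occurs for the Dirichlet problem in \cite[Theorem 1.4]{AFMN}. For $\alpha=2$ and sources with memory, critical exponents given by a maximum of two quantities are known from \cite{CDW,LZ}. Fino and Majdoub \cite{FM} found a similar local mechanism of blow-up for the source $h(t)u^p$. We do not revisit the Dirichlet problem or the finer bounds obtained in \cite{AFMN} for $d<\alpha$.

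Section \ref{estimates} recalls the kernel and proves the lemma on cubes. Sections \ref{proof1}, \ref{proof2} and \ref{proof3} prove the three theorems in order. We write $|Q|$ for the volume of $Q$, and $f\lesssim g$ or $g\gtrsim f$ if $f\leq Cg$ with $C$ independent of the time and space variables.

\section{Some estimates}\label{estimates}

Let $p(t,\cdot)$ be the probability density on $\R^d$ with Fourier transform $e^{-t|\xi|^\alpha}$. The function $p$ is continuous, strictly positive and radial in $x$, and $p(t,x)=t^{-d/\alpha}p(1,t^{-1/\alpha}x)$; see \cite{BG}. Let $g_\beta$ be the probability density on $(0,\infty)$ with Laplace transform $e^{-\lambda^\beta}$. The kernel in \eqref{mild} is
\begin{equation}\label{G}
G(t,x)=\int_0^\infty p\big((t/u)^\beta,x\big)\,g_\beta(u)\,\d u.
\end{equation}
Thus $G(t,\cdot)$ is a probability density, and it inherits three properties from $p$.
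\begin{itemize}
\item \emph{Symmetry.} $G(t,x)$ is even in each coordinate of $x$.
\item \emph{Scaling.} $G(t,x)=t^{-\beta d/\alpha}G(1,t^{-\beta/\alpha}x)$.
\item \emph{Positivity.} $G$ has a positive lower bound on each compact subset of $(0,\infty)\times\R^d$. To see this, restrict \eqref{G} to a compact subinterval of $(0,\infty)$ on which $g_\beta$ has positive mass.
\end{itemize}
Nothing else about $G$ is used for Theorem \ref{main}.

\begin{lemma}\label{cube}
Let $Q=[-R,R]^d$ with $R>0$. For $y\in Q$ and $0<r\leq t$,
\begin{equation*}
\int_QG(r,x-y)\,\d x\geq\int_{[0,R]^d}G(t,z)\,\d z.
\end{equation*}
\end{lemma}

\begin{proof}
The left side is the integral of $G(r,\cdot)$ over $\prod_i[-R-y_i,\,R-y_i]$. Each factor contains $[0,R]$ or $[-R,0]$. By symmetry and then scaling, the left side is at least
\begin{equation*}
\int_{[0,R]^d}G(r,z)\,\d z=\int_{[0,\,Rr^{-\beta/\alpha}]^d}G(1,z)\,\d z,
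\end{equation*}
and this is non-increasing in $r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q_t=[-t^{\beta/\alpha},t^{\beta/\alpha}]^d$. For this cube, scaling shows that the lower bound in Lemma \ref{cube} is the constant $\kappa=\int_{[0,1]^d}G(1,z)\,\d z>0$. Since $V_0\not\equiv0$, we can fix $T\geq1$ and $m\in(0,\infty)$ with $\int_{Q_T}V_0\geq m$. Put
\begin{equation*}
H(t)=m+\int_T^t\!\int_{Q_s}V(s,y)^{1+\eta}\,\d y\,\d s,\qquad t\geq T.
\end{equation*}
Integrate \eqref{mild} over $x\in Q_t$. Since $Q_T\subset Q_s\subset Q_t$ for $T\leq s\leq t$, Tonelli's theorem and Lemma \ref{cube} give
\begin{equation}\label{mass}
\int_{Q_t}V(t,x)\,\d x\geq\kappa H(t),\qquad t\geq T.
\end{equation}

Let $t_0>T$ and suppose that $H(t_0)<\infty$. Then $H$ is absolutely continuous on $[T,t_0]$. As $\eta\beta d/\alpha\leq1$, we have $|Q_t|^\eta\leq2^{d\eta}t$ on this interval. Jensen's inequality and \eqref{mass} therefore give, almost everywhere,
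\begin{equation}\label{ode}
H'(t)=\int_{Q_t}V(t,x)^{1+\eta}\,\d x\geq\frac{(\kappa H(t))^{1+\eta}}{|Q_t|^\eta}\geq\frac ct\,H(t)^{1+\eta},
\end{equation}
where $c=2^{-d\eta}\kappa^{1+\eta}$. Dividing by $H^{1+\eta}$ and integrating, we get
\begin{equation*}
c\eta\log(t_0/T)\leq m^{-\eta}-H(t_0)^{-\eta}<m^{-\eta}.
\end{equation*}
This is false for $t_0=T\exp\big(1/(c\eta m^\eta)\big)$. For that $t_0$ we thus have $H(t_0)=\infty$.

Finally, let $t>t_0$ and $x\in\R^d$. By positivity, there is an $\varepsilon>0$ such that $G(t-s,x-y)\geq\varepsilon$ for all $(s,y)\in[T,t_0]\times Q_{t_0}$. Hence \eqref{mild} gives $V(t,x)\geq\varepsilon\,(H(t_0)-m)=\infty$.
\end{proof}

\begin{remark}
Only the inequality $\geq$ in \eqref{mild} was used, so the theorem holds for supersolutions. The three properties in Section \ref{estimates} also hold for $\alpha=2$, and for $\beta=1$ with $G=p$. The same lines therefore prove the classical blow-up theorems of \cite{Fujita,Haya,KST,Sugitani} for the power nonlinearity, including the critical case.
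\end{remark}

\section{Proof of Theorem \ref{second}}\label{proof2}

From now on we also use the classical asymptotics of the one-sided stable density \cite[Section XVII.6]{Feller},
\begin{equation}\label{tail}
g_\beta(u)\sim\frac{\beta}{\Gamma(1-\beta)}\,u^{-1-\beta}\qquad\text{as }u\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}]
Fix $Q=[-R,R]^d$ and $m\in(0,\infty)$ with $\int_QV_0\geq m$. By scaling, $\int_{[0,R]^d}p(\tau,z)\,\d z$ is non-increasing in $\tau$. Keeping only $u\geq t$ in \eqref{G} and using \eqref{tail}, we find
\begin{equation*}
\int_{[0,R]^d}G(t,z)\,\d z\geq\int_{[0,R]^d}p(1,z)\,\d z\int_t^\infty g_\beta(u)\,\d u\gtrsim t^{-\beta},\qquad t\geq1.
\end{equation*}
Put $H(t)=m+\int_1^t\int_QV(s,y)^{1+\eta}\,\d y\,\d s$. Integrating \eqref{mild} over $Q$ and applying Lemma \ref{cube} gives $\int_QV(t,x)\,\d x\gtrsim t^{-\beta}H(t)$ for $t\geq1$. If $H(t_0)<\infty$, then Jensen's inequality and the hypothesis $\beta(1+\eta)\leq1$ give
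\begin{equation*}
H'(t)\gtrsim t^{-\beta(1+\eta)}H(t)^{1+\eta}\geq\frac1t\,H(t)^{1+\eta}
\end{equation*}
almost everywhere on $[1,t_0]$. This is \eqref{ode} with another constant $c>0$. The rest of Section \ref{proof1} applies unchanged, with $T=1$ and with $Q$ in place of $Q_{t_0}$.
\end{proof}

\section{Proof of Theorem \ref{global}}\label{proof3}

We use the standard monotone iteration below a supersolution, as in \cite{Weissler}. The supersolution will be a function of $t$ times a function of $x$. Following \cite{AFMN}, denote the two terms on the right of \eqref{mild} by $\mathcal GV_0$ and $\mathcal AV$. The classical bound $p(1,y)\lesssim(1+|y|)^{-d-\alpha}$ of \cite{BG}, together with scaling, implies
\begin{equation}\label{pbound}
p(\tau,y)\lesssim(\tau^{1/\alpha}+|y|)^{-d}.
\end{equation}

\begin{lemma}\label{weight}
Let $k>0$ and $0<\sigma<1$ satisfy $\ell:=k+\alpha\sigma<d$, and let $f(x)=(1+|x|)^{-\ell}$. Then
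\begin{equation*}
\mathcal Gf(t,x)\lesssim(1+t)^{-\beta\sigma}(1+|x|)^{-k}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $J=\int_{\R^d}p(\tau,y)f(x-y)\,\d y$ and $\rho=\tau^{1/\alpha}+|x|$. The region $|x-y|\geq\rho/2$ contributes at most $(\rho/2)^{-\ell}$ to $J$. On its complement, $\tau^{1/\alpha}+|y|\geq\rho/2$. By \eqref{pbound} and $\ell<d$, the complement contributes at most a constant times
\begin{equation*}
\rho^{-d}\int_{|z|<\rho/2}|z|^{-\ell}\,\d z\lesssim\rho^{-\ell}.
\end{equation*}
Since also $J\leq1$, we obtain
\begin{equation*}
J\lesssim(1+\rho)^{-\ell}\leq\min\{1,\tau^{-\sigma}\}\,(1+|x|)^{-k}.
\end{equation*}
Now take $\tau=(t/u)^\beta$ and integrate against $g_\beta(u)\,\d u$. By \eqref{tail} and $\sigma<1$, the moment $\int_0^\infty u^{\beta\sigma}g_\beta(u)\,\d u$ is finite. Hence $\mathcal Gf(t,x)\lesssim\min\{1,t^{-\beta\sigma}\}(1+|x|)^{-k}$, which gives the claim.
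\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The hypothesis on $\eta$ says precisely that there is a $\sigma$ with
\begin{equation*}
\frac1{\beta(1+\eta)}<\sigma<\min\Big\{1,\ \frac{d\eta}{\alpha(1+\eta)}\Big\}.
\end{equation*}
Put $\theta=\beta\sigma$ and $k=\alpha\sigma/\eta$. Then $\theta<1<\theta(1+\eta)$ and $\ell=k+\alpha\sigma=k(1+\eta)<d$. Let $f$ be as in Lemma \ref{weight} and set
\begin{equation*}
w(t,x)=(1+t)^{-\theta}(1+|x|)^{-k}.
\end{equation*}
The lemma says that $\mathcal Gf\lesssim w$. Since $w(s,y)^{1+\eta}=(1+s)^{-\theta(1+\eta)}f(y)$, it also gives
\begin{equation*}
\mathcal Aw(t,x)\lesssim(1+|x|)^{-k}\int_0^t(1+t-s)^{-\theta}(1+s)^{-\theta(1+\eta)}\,\d s.
\end{equation*}
The integral over $(0,t/2)$ is $\lesssim(1+t)^{-\theta}$, because $\theta(1+\eta)>1$. As $\theta<1$, the integral over $(t/2,t)$ is $\lesssim(1+t)^{1-\theta-\theta(1+\eta)}\leq(1+t)^{-\theta}$. So there is a $K>0$ with $\mathcal Gf\leq Kw$ and $\mathcal Aw\leq Kw$.

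Choose $\varepsilon>0$ with $K\varepsilon^\eta\leq1/2$, and let $\delta=\varepsilon/(2K)$. If $V_0(x)\leq\delta(1+|x|)^{-d}$, then $V_0\leq\delta f$, and so
\begin{equation*}
\mathcal GV_0+\mathcal A(\varepsilon w)\leq(K\delta+K\varepsilon^{1+\eta})\,w\leq\varepsilon w.
\end{equation*}
Define $U_0=0$ and $U_{n+1}=\mathcal GV_0+\mathcal AU_n$. Since $\mathcal A$ preserves order, induction gives $U_n\leq U_{n+1}\leq\varepsilon w$. By monotone convergence, $V=\lim_nU_n$ solves \eqref{mild}, and $V(t,x)\leq\varepsilon(1+t)^{-\theta}$.
\end{proof}

\end{document}
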